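\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\bM}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\mathbin{\overline\otimes}}
\newcommand{\cemb}{\xhookrightarrow{c}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Classification of hyperfinite $L_{p,q}$-spaces]{Isomorphic classification of $L_{p,q}$-spaces over hyperfinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
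We classify the spaces $L_{p,q}(\cM,\tau)$, $1<p<\infty$, $1\le q<\infty$, $p\ne q$, up to isomorphism and up to complemented embeddings, for all hyperfinite von Neumann algebras $\cM$ with separable predual and all faithful normal semifinite traces $\tau$. For $p=q$ there are known to be thirteen infinite-dimensional isomorphism types. For $p\ne q$ we find continuum many, already among the tracial states of a single algebra of type I.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For $1<p<\infty$ and $1\le q<\infty$, the Lorentz space $L_{p,q}(\cM,\tau)$ consists of the $\tau$-measurable operators $x$ with
$$\|x\|_{p,q}=\Big(\int_0^\infty\mu(t;x)^q\,dt^{q/p}\Big)^{1/q}<\infty,$$
where $\mu(x)$ is the singular value function of $x$. All algebras in this paper have separable predual. We write $Y\approx Z$ for isomorphic Banach spaces, and $Y\cemb Z$ if $Y$ is isomorphic to a complemented subspace of $Z$.

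For $p=q$ one obtains $L_p(\cM)$, which does not depend on the trace. These spaces were classified by Sukochev \cite{Su} for algebras of type I, and by Haagerup, Rosenthal and Sukochev \cite{HRS} for all hyperfinite semifinite algebras. There are exactly thirteen infinite-dimensional types. The type III spaces have recently been shown to differ from all of them \cite{HS26}.

For $p\ne q$ the trace matters. The commutative theory was developed in \cite{CD,KS,SS,HS21}. Huang, Sadovskaya, Sukochev and Zanin \cite{HSSZ} proved that $\ell_{p,q}$ does not embed into $L_{p,q}(\cM,\tau)$ when $\tau$ is finite, and used this to begin the noncommutative classification. They treated algebras of type I which are atomless, or atomic with equal atoms. Even in this class one case remained: for algebras such as $\bigoplus_n\bM_n\otimes L_\infty(0,1)$ they showed that the space depends on the trace, without determining how \cite[Corollary 5.2(a)]{HSSZ}. Further results on embeddings between particular Lorentz spaces and ideals are in \cite{HSZ,GHSY}.

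We solve the classification problem for all hyperfinite algebras and all traces. Say that an algebra has \emph{degree at most $d$} if it is a direct sum of algebras of type I$_k$, $k\le d$. For real $d>0$ and $s\ge0$ define two central projections of $\cM$:
\begin{itemize}
\item $z_d$ is the complement of all summands of type I$_k$ with $k<d$;
\item $z^s$ is the complement of all type I factor summands whose minimal projections have trace greater than $s$.
\end{itemize}
Thus $z^0\cM$ is the atomless part. Let $z_{\rm II}\cM$ be the type II part, and put
$$a_\cM(d)=\tau(z_dz^0),\qquad b_\cM(d)=\inf\{s>0:\tau(z_dz^s)=\infty\},\qquad c_\cM=\tau(z_{\rm II}).$$
These take values in $[0,\infty]$. We also need two integers.

Set $\iota(\cM)=0$ if $\cM$ is a finite algebra. Otherwise $\iota(\cM)$ depends on the properly infinite part. It is $1$ if this part is atomic and the traces of its minimal projections are bounded away from zero, $2$ if it is atomic and they are not, $3$ if it is of type I and not atomic, and $4$ if it is not of type I.

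Set $\kappa(\cM)=2$ if $\cM$ is not of bounded degree. Set $\kappa(\cM)=0$ if $\cM$ is atomic of bounded degree and the number of minimal central projections with trace in $[2^k,2^{k+1})$ is bounded in $k\in\mathbb Z$. Set $\kappa(\cM)=1$ in the remaining cases.

We write $(\cM,\tau)\preceq(\cN,\sigma)$ if $\iota(\cM)\le\iota(\cN)$, $\kappa(\cM)\le\kappa(\cN)$, and there is $C\ge1$ such that
\begin{equation}\label{order}
a_\cM(d)\le Ca_\cN(d/C),\qquad b_\cN(d/C)\le Cb_\cM(d),\qquad c_\cM\le Cc_\cN\qquad(d>0).
\end{equation}

\begin{theorem}\label{main}
Let $1<p<\infty$, $1\le q<\infty$, $p\ne q$. Let $\cM$ and $\cN$ be infinite-dimensional hyperfinite von Neumann algebras with faithful normal semifinite traces $\tau$ and $\sigma$. Then
\begin{enumerate}[{\rm(a)}]
\item $L_{p,q}(\cM,\tau)\cemb L_{p,q}(\cN,\sigma)$ if and only if $(\cM,\tau)\preceq(\cN,\sigma)$;
\item $L_{p,q}(\cM,\tau)\approx L_{p,q}(\cN,\sigma)$ if and only if $(\cM,\tau)\preceq(\cN,\sigma)\preceq(\cM,\tau)$.
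\end{enumerate}
\end{theorem}

The classification is therefore the same for all $p\ne q$, including $p=2$. Its new feature is that the Banach space remembers two \emph{rates}, the decay of $a_\cM$ and the growth of $b_\cM$. In Section \ref{applications} we deduce that there are continuum many isomorphism types, and list those arising from probability spaces. Uncomplemented embeddings obey a different order, which we do not determine.

The proof starts from the familiar fact \cite{CD} that $m$ disjoint normalized elements have a sum of norm about $m^{1/p}$ if they live at one scale, and about $m^{1/q}$ if they live at distant scales. We show that a factorization of the identity must consequently preserve the scale of random matrices, uniformly over all matrix sizes. The invariants are read off by comparing a Gaussian matrix with its rank one parts. Several ingredients adapt known ideas. The separation of a Gaussian part from a disjoint part goes back to \cite{JMST}, and the comparison of random and rank one matrices to \cite{GL}. Lemma \ref{array} follows the row, column and diagonal scheme of \cite{HRS}. For $p=2$ we use a variant of Cuculescu's projections \cite{Cu}.

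\section{Preliminaries}

\subsection{Noncommutative $L_{p,q}$-spaces}
We refer to \cite{DPS,PX} for background. Put $\|x\|_{p,\infty}=\sup_tt^{1/p}\mu(t;x)$. A prime on an exponent denotes its conjugate. For $q<\infty$, the dual of $L_{p,q}$ is $L_{p',q'}$ under $\langle x,y\rangle=\tau(y^*x)$, and
\begin{equation}\label{distr}
\|x\|_{p,q}^q=q\int_0^\infty\lambda^{q-1}\tau\big(\chi_{(\lambda,\infty)}(|x|)\big)^{q/p}\,d\lambda .
\end{equation}
Suppose that $\mu(t;x)=0$ for $t>\beta$. This holds if $x=fx$ or $x=xf$ for a projection $f$ of trace at most $\beta$. Then
\begin{equation}\label{holder}
\|x\|_{u,1}\lesssim\beta^{1/u-1/v}\|x\|_{v,\infty},\qquad 1<u<v<\infty .
\end{equation}
For orthogonal projections $g_l$, averaging over signs gives
\begin{equation}\label{diag}
\Big\|\sum_lg_ly_lg_l\Big\|_{p,q}\lesssim\max_{\pm}\Big\|\sum_l\pm y_l\Big\|_{p,q}.
\end{equation}

We say that $\cM$ \emph{embeds} in $\cN$ if there is an injective normal $*$-homomorphism $\pi:\cM\to\cN$, not necessarily unital, with $C^{-1}\tau\le\sigma\circ\pi\le C\tau$. The conditional expectation onto $\pi(\cM)$ then shows that $L_{p,q}(\cM)\cemb L_{p,q}(\cN)$.

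Let $\cR$ be the hyperfinite II$_1$ factor. By \cite{Co}, a hyperfinite algebra of type II$_1$ or II$_\infty$ is the tensor product of its centre with $\cR$ or with $B(\ell_2)\ot\cR$. Every hyperfinite algebra with a finite trace embeds in $\cR$, and $\cR$ embeds in every nonzero algebra of type II.

\subsection{A regularized singular value function}
Fix $r>\max\{p,p',4\}$ and set
$$\nu(t;y)=\inf\{t^{-1/r'}\|y_0\|_{r'}+t^{-1/r}\|y_1\|_r:\ y=y_0+y_1\},\qquad t>0.$$
Each $\nu(t;\cdot)$ is a norm on $L_{r'}+L_r$. The function $\nu(t;y)$ decreases in $t$ and $t\nu(t;y)$ increases. Hence bounded limits of such functions along an ultrafilter are locally uniform on $(0,\infty)$. Since $\nu$ is a rescaled $K$-functional, real interpolation gives, for $r'<v<r$ and $1\le w\le\infty$,
\begin{equation}\label{nu}
\mu(t;y)\lesssim\nu(t;y)\lesssim t^{-1/v}\|y\|_{v,\infty},\qquad \|y\|_{v,w}\approx\|t^{1/v}\nu(t;y)\|_{L_w(dt/t)}.
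\end{equation}
If $g_1,\dots,g_m$ are orthogonal projections, then $\sum_l\|g_lyg_l\|_v^v\le\|y\|_v^v$, and so
\begin{equation}\label{disjoint}
\nu(mt;y)\ge\frac1m\sum_{l=1}^m\nu(t;g_lyg_l).
\end{equation}
A linear map $P$ on $(L_{r'}+L_r)(\cN)$ is \emph{admissible} if it is contractive on $L_{r'}$ and on $L_r$. Then $\nu(t;Py)\le\nu(t;y)$.

\subsection{Khinchine-type inequalities}
A random operator $x$ over $\cN$ is regarded as an operator affiliated with $L_\infty(\Omega)\ot\cN$. Its norms, $\nu(t;x)$ and $\langle x,y\rangle$ are computed in this larger algebra; realizations are written $x(\omega)$. Admissible maps act pointwise and remain admissible. A \emph{Gaussian element} is a finite linear combination of fixed operators with independent standard complex Gaussian coefficients.

Put $D(x)=\E(x^*x+xx^*)$. If $x=\sum_ix_i$ with independent symmetric $x_i$, then $\nu(t;x_i)\le\nu(t;x)$, and
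\begin{gather}
\Big(\sum_i\|x_i\|_r^r\Big)^{1/r}\lesssim\|x\|_r\lesssim\Big(\sum_i\|x_i\|_r^2\Big)^{1/2},\label{type}\\
\|x\|_r\lesssim\Big(\sum_i\|x_i\|_r^r\Big)^{1/r}+\|D(x)^{1/2}\|_r.\label{rosenthal}
\end{gather}
For Gaussian $x$,
\begin{equation}\label{khinchine}
\|x\|_r\lesssim\|D(x)^{1/2}\|_r .
\end{equation}
These are the cotype and type inequalities of $L_r$, the Burkholder--Rosenthal inequality of Junge and Xu \cite{JX}, and the noncommutative Khinchine inequality; see \cite{PX}.

Call $x$ a \emph{$(\lambda,\beta)$-piece} if $D(x)\le2\lambda^2$, and $x=fx$ or $x=xf$ for a projection $f\in\cN$ with $\sigma(f)\le\beta$. Since $\sigma(D(x))=2\|x\|_2^2$, such an element satisfies
\begin{equation}\label{piece}
\|x\|_2^2\le2\lambda^2\beta,\qquad \|D(x)^{1/2}\|_r\lesssim\lambda\beta^{1/r}.
\end{equation}

\section{Auxiliary results}\label{aux}

Throughout this section we assume that
\begin{equation}\label{range}
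p>2,\quad 1\le q\le\infty,\quad q\ne p,\qquad\text{or}\qquad p=2,\quad 1\le q<2 .
\end{equation}
Write $X=L_{p,q}$ and $X'=L_{p',q'}$. We fix an arbitrary semifinite $(\cN,\sigma)$ and bounded linear maps
$$T:X(\cM)\to X(\cN),\qquad V:X'(\cM)\to X'(\cN).$$
It suffices that they be defined and bounded on the span of the finite-dimensional algebras to which they are applied. Constants implicit in $\lesssim$ depend only on $p,q,r,\|T\|,\|V\|$.

Exactly one of $X,X'$ has the form $L_{p_0,q_0}$ with $q_0<p_0$. For a pair $y\in X$, $y'\in X'$, we denote by $y^\flat$ the member lying in that space. We also put $y^\sharp=y'$ if $p>2$, and $y^\sharp=y$ if $p=2$. The space $X^\sharp$ containing $y^\sharp$ corresponds to a sequence space strictly smaller than $\ell_2$.

\subsection{Gaussian test elements}
A \emph{test algebra} is a finite-dimensional $*$-subalgebra $B=\bigoplus_l\bM_{d_l}$ of $\cM$ with $\tau(\one_B)<\infty$. Let $\Gamma=\Gamma_B$ be its random element with independent complex Gaussian entries, of variance $1/d_l$ in the $l$-th block. For $x\in B$ put
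$$Y(x)=T(\Gamma x),\qquad Y'(x)=V(\Gamma x).$$
We have $\langle\Gamma,\Gamma\rangle=\tau(\one_B)$. For orthogonal projections $e_i\in B$, the elements $\Gamma e_i$ are independent. Given a family of test algebras, we take their Gaussian elements to be independent. Let $\bar q=\min\{q',3\}$.

\begin{lem}\label{gauss}
\begin{enumerate}[{\rm(a)}]
\item $\|Y(x)\|_X\lesssim\|x\|_{p,1}$ and $\|Y'(x)\|_{X'}\lesssim\|x\|_{p',\bar q}$ for $x\in B$.
\item Let $x_n$ be independent Gaussian elements over $\cM$, bounded in $L_r$. Suppose that their left supports, or their right supports, lie under one projection of finite trace. Then $\|\sum\alpha_nTx_n\|_X+\|\sum\alpha_nVx_n\|_{X'}\le C\|\alpha\|_2$, where $C$ depends on $(x_n)$ only through that trace and the $L_r$-bound.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G$ be Gaussian. Decomposing pointwise and using Kahane's inequality, we get $\nu(t;G)\lesssim(\E\nu(t;G(\omega))^r)^{1/r}\lesssim\E\nu(t;G(\omega))$. By \eqref{nu} and Minkowski's inequality, $\|G\|_X\lesssim\E\|G(\omega)\|_X$, and likewise for $X'$. Now (b) follows from \eqref{holder} and \eqref{type}.

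The moments of the operator norm of a block of $\Gamma$ are bounded independently of its size. Hence $\E\nu(t;\Gamma(\omega)x)\lesssim\nu(t;x)$. Kahane's inequality and \eqref{nu} give $\E\|\Gamma(\omega)x\|_{v,w}\lesssim\|x\|_{v,w}$ for $r'<v<r$ and $w<\infty$. This proves (a).
\end{proof}

The \emph{profile} of a nonzero projection $e\in B$ is the function $\pi_e(u)=\nu(u\tau(e);Y^\flat(e))$. Put
$$W_R=[1/R,R],\qquad[\pi]=\|u^{1/p_0}\pi(u)\|_{L_{q_0}(du/u)},\qquad[\pi]_R=[\pi\chi_{(0,\infty)\setminus W_R}].$$
A family of functions is \emph{tight} if $[\pi]_R\to0$ uniformly as $R\to\infty$.

\begin{lem}\label{profile}
\begin{enumerate}[{\rm(a)}]
\item If $e_1,\dots,e_m$ are projections in mutually orthogonal test algebras, with traces in $[s,2s]$, then $[\max_l\pi_{e_l}]\lesssim m^{1/p_0}$.
\item A family of nonnegative functions is tight if $[\max_l\pi_l]\lesssim m^{1/p_0}$ for all $m$ and any $m$ distinct members $\pi_l$.
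\item Let $s=\tau(e)$, $\nu(\cdot\,;w)\le\nu(\cdot\,;Y(e))$ and $\nu(\cdot\,;w')\le\nu(\cdot\,;Y'(e))$. Then $\nu(s;w)\lesssim1$, $\nu(s;w')\lesssim1$, and for $R>1$
$$|\langle w,w'\rangle|\lesssim s\big([\pi_e]_R+R^3\nu(s;w)\nu(s;w')\big).$$
\end{enumerate}
\end{lem}
\begin{proof}
(a) By independence, $\pi_{e_l}(u)\le\nu(us;Y^\flat(e_1+\dots+e_m))$. Apply \eqref{nu} and Lemma \ref{gauss}(a).

(b) Otherwise there are $\varepsilon>0$, distinct members $\pi_l$ and disjoint sets $A_l$ with $[\pi_l\chi_{A_l}]\ge\varepsilon$. Then $\varepsilon m^{1/q_0}\lesssim m^{1/p_0}$ for all $m$, contradicting $q_0<p_0$.

(c) The first two bounds follow from \eqref{nu} and Lemma \ref{gauss}(a). Also
\begin{equation}\label{pairing}
|\langle w,w'\rangle|\lesssim s\int_0^\infty\nu(su;w)\nu(su;w')\,du .
\end{equation}
On $W_R$ use $\nu(su;\cdot)\le R\,\nu(s;\cdot)$. Off $W_R$ use H\"older's inequality.
\end{proof}

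\begin{lem}\label{decomp}
Let $H$ be Gaussian, $\|H\|_X\lesssim a^{1/p}$ and $R>1$. Put $g=\chi_{[0,R^2]}(D(H))$, $h=\chi_{[0,R^{-2}]}(D(H))$ and $f=g-h$, so that
\begin{equation}\label{five}
H=g^\perp H+gHg^\perp+hHh+fHg+hHf .
\end{equation}
Then $\sigma(g^\perp)\lesssim aR^{-p}$, $\|hHh\|_r^r\lesssim aR^{p-r}$ and $\sigma(f)\lesssim aR^p$. The last two terms are $(R,\sigma(f))$-pieces. The first three satisfy $\nu(a;\cdot)\lesssim R^{-\gamma}$ for some $\gamma=\gamma(p,r)>0$.
\end{lem}
\begin{proof}
We have $\|D(H)^{1/2}\|_{p,\infty}\lesssim a^{1/p}$. For $p>2$ this holds because $\E$ is bounded on $L_{p/2,\infty}$, and for $p=2$ because $X\subset L_2$. The assertions follow from this, \eqref{holder} and \eqref{khinchine}.
\end{proof}

The next lemma is where matrix sizes enter. A \emph{partition} of $B$ is a family of minimal projections with sum $\one_B$.

\begin{lem}\label{rankone}
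Let $B=\bM_d\otimes\mathbb C^m$, let $P$ be admissible, and put $Z=PY(\one_B)$. Suppose that $Z=fZ$ and $\E ZZ^*\le\lambda^2$, where $f$ is a projection of finite trace and $f\cN f$ has degree at most $d'$. Then some partition $(e_i)$ of $B$ satisfies
$$\sum_i\|PY(e_i)\|_4^4\le4\frac{d'}d\lambda^4\sigma(f).$$
The same holds if $Z=Zf$ and $\E Z^*Z\le\lambda^2$.
\end{lem}
\begin{proof}
On $f\cN f$ write $\sigma=\int\Tr$, with $\Tr$ the usual matrix trace in each fibre over the centre. For a unit vector $v\in\mathbb C^d$, let $Z_{l,v}=PY(vv^*)$, where $vv^*$ is placed in the $l$-th block. This is a conditional expectation of $Z$, so $Z_{l,v}=fZ_{l,v}$.

The law of $\Gamma v$ does not depend on $v$. Hence, in each fibre, $Q_l(v)=\E\Tr(Z_{l,v}Z_{l,v}^*)$ is a positive quadratic form in $v$. Let $\theta_l$ be its trace. By independence, $\sum_l\theta_l=\Tr\E ZZ^*\le\lambda^2\Tr f$. The fourth moment of a complex Gaussian vector is at most twice the square of its second moment, so
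$$\|Z_{l,v}\|_4^4\le\int\E\big(\Tr Z_{l,v}Z_{l,v}^*\big)^2\le2\int Q_l(v)^2 .$$
The mean of $Q_l(v)^2$ over the sphere is at most $2\theta_l^2/d^2$. For Haar distributed orthonormal bases, the mean of the sum in the statement is therefore at most
$$\frac4d\int\sum_l\theta_l^2\le\frac{4\lambda^4}d\int(\Tr f)^2\le\frac{4\lambda^4d'}d\sigma(f).\qedhere$$
\end{proof}

\subsection{Sequences and matrices of test elements}

\begin{lem}\label{sequence}
Let $e_n$ be projections of the same trace $s$ in mutually orthogonal test algebras. Then $(\pi_{e_n})$ is tight. If $f,g\in\cN$ are projections, one of them of finite trace, then $\langle fY(e_n)g,Y'(e_n)\rangle\to0$.
\end{lem}
\begin{proof}
Tightness follows from Lemma \ref{profile}(a),(b). Put $x_n=fY(e_n)g$.

Let $p>2$. By \eqref{holder}, $\sum_{n\in J}\|x_n\|_2^2=\|\sum_{n\in J}x_n\|_2^2\le C|J|^{2/p}$ for all finite sets $J$. Hence $\|x_n\|_2\to0$, and Lemma \ref{profile}(c) applies.

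Let $p=2$, and put $v_n=x_n\chi_{[0,\lambda]}(|x_n|)$. As $\lambda\to\infty$, we have $\nu(s;x_n-v_n)\to0$ uniformly in $n$. By Lemma \ref{profile}(c) it suffices to treat $v_n$ for fixed $\lambda$. These elements are bounded in $L_r$ and have a common left or right support of finite trace. Averaging over signs and using \eqref{holder}, \eqref{type} and Lemma \ref{gauss}(a), we obtain
$$\sum_n|\alpha_n|^2|\langle v_n,Y'(e_n)\rangle|\le C\|\alpha\|_2\|\alpha\|_{2,\bar q}.$$
Here $\bar q>2$, so $\ell_{2,\bar q}$ is strictly larger than $\ell_2$. Thus $\langle v_n,Y'(e_n)\rangle\to0$.
\end{proof}

\begin{lem}\label{local}
Suppose that $\|\sum\alpha_ny_n\|_{X^\sharp}\le C\|\alpha\|_2$ for all $\alpha$.
\begin{enumerate}[{\rm(a)}]
\item If $g_n$ are orthogonal projections, the number of $n$ with $\nu(1;g_ny_ng_n)\ge\varepsilon$ is bounded in terms of $C$ and $\varepsilon$.
\item If $f_l\uparrow z$ are projections, then $\sup_n\nu(1;(z-f_l)y_n(z-f_l))\to0$ as $l\to\infty$.
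\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $n=1,\dots,m$ have this property. Let $\alpha_1\ge\dots\ge\alpha_m\ge0$ and $y=\sum\alpha_ng_ny_ng_n$. Then $\|y\|_{X^\sharp}\lesssim C\|\alpha\|_2$ by \eqref{diag}, while $\nu(n;y)\ge\varepsilon\alpha_n$ by \eqref{disjoint}. The sequence space corresponding to $X^\sharp$ is strictly smaller than $\ell_2$, so \eqref{nu} bounds $m$.

(b) For a single $y_n$ the assertion holds by order continuity of $L_{r'}+L_r$. If it failed uniformly, we could choose $l_1<l_2<\cdots$ and distinct $n_k$ such that $g_k=f_{l_{k+1}}-f_{l_k}$ satisfies $\nu(1;g_ky_{n_k}g_k)\ge\varepsilon$ for all $k$. This contradicts (a).
\end{proof}

\begin{lem}\label{array}
Let $\cM=B(\ell_2)\ot\cM_0$, where $\cM_0$ has finite trace. Let $x_{ij}=e_{ij}\otimes\Gamma_{B_{ij}}$, where $B_{ij}$ are unital test algebras of $\cM_0$. If $z$ is a central projection and $z\cN$ is a finite algebra, then there are $j_1<j_2<\cdots$ with $\langle zTx_{ij_i},Vx_{ij_i}\rangle\to0$.
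\end{lem}
\begin{proof}
Put $y_{ij}=Tx_{ij}$ and $y'_{ij}=Vx_{ij}$. By Lemma \ref{gauss}(b), all rows and columns of $(y_{ij}^\sharp)$ satisfy the hypothesis of Lemma \ref{local} with one constant. Take central projections $f_l\uparrow z$ of finite trace. Let $\omega_{ij}(l)=\nu(1;(z-f_l)y_{ij}^\sharp)$, and let $\omega_i(l)$ be its limit in $j$ along a free ultrafilter. By Lemma \ref{local}(b), $\omega_i(l)\to0$ as $l\to\infty$.

This convergence is uniform in $i$. Otherwise there are distinct $i_k$ and increasing $l_k$ with $\omega_{i_k}(l_k)>2\varepsilon$ and $\omega_{i_k}(l_{k+1})<\varepsilon$. For any $m$, one column $j$ then satisfies $\nu(1;(f_{l_{k+1}}-f_{l_k})y^\sharp_{i_kj})>\varepsilon$ for all $k\le m$, contrary to Lemma \ref{local}(a).

Choose increasing $j_i$ with $\omega_{ij_i}(l)\le\omega_i(l)+1/i$ for $l\le i$. Put $u=\sum_ie_{ij_i}\otimes\one$, and apply Lemma \ref{sequence} to the maps $x\mapsto T(xu)$, $x\mapsto V(xu)$ and the algebras $e_{ii}\otimes B_{ij_i}$. It gives $\langle f_ly_{ij_i},y'_{ij_i}\rangle\to0$ for each $l$. Its tightness assertion and Lemma \ref{profile}(c) give $\lim_l\limsup_i|\langle(z-f_l)y_{ij_i},(z-f_l)y'_{ij_i}\rangle|=0$.
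\end{proof}

\subsection{Rigid frames}
Fix a free ultrafilter $\cU$ on $\mathbb N$. A \emph{frame} of mass $a$ is a sequence of test algebras $B_n\cong\bM_{d_n}\otimes\mathbb C^{m_n}$ with $\tau(\one_{B_n})=a$, such that all minimal projections of $B_n$ have the same trace $s_n$. Put $G_n=T\Gamma_{B_n}$ and $G_n'=V\Gamma_{B_n}$. For a sequence $P=(P_n)$ of admissible maps define
$$\Theta(P)=a^{-1}\lim_\cU\langle P_nG_n,G_n'\rangle .$$
For a central projection $z\in\cN$, we write $\Theta(z)$ when $P_ny=zy$.

Given a partition $(e_i)$ of $B_n$, put $y_i=Y(e_i)$ and $y_i'=Y'(e_i)$. Let $\Av_i$ denote the average over the $a/s_n$ indices. By independence and \eqref{nu},
\begin{gather}
\langle P_nG_n,G_n'\rangle=\sum_i\langle P_ny_i,y_i'\rangle,\label{additive}\\
\Av_i\nu(s_nu;w_i)\lesssim u^{-1/v}\Big(a^{-1}\sum_i\|w_i\|_v^v\Big)^{1/v}\label{average}
\end{gather}
for arbitrary $w_i$ and $v\in\{r',2,4,r\}$.

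\begin{defi}
A class of frames is \emph{rigid} if for every $\eta>0$ there is $\delta>0$ such that, for each frame in the class, $|\Theta(P)|\le\eta$ holds under either of the following conditions.
\begin{enumerate}[{\rm(R1)}]
\item $\lim_\cU\Av_i\nu(s_n;P_ny_i)\le\delta$ for some choice of partitions.
\item $P_ny=f_nyg_n$ with projections $f_n,g_n$ such that $\min\{\sigma(f_n),\sigma(g_n)\}\le\delta a$.
\end{enumerate}
\end{defi}

Here $\delta$ may depend on $T$ and $V$, but not on the frame.

\begin{lem}\label{size}
For a rigid class and $\eta>0$ there is $\delta>0$ with the following property. For each frame in the class, $|\Theta(z)|\le\eta$ whenever $z\cN$ has degree at most $\delta\inf_nd_n$.
\end{lem}
\begin{proof}
Apply \eqref{five} to $H=zG_n$. Choose $R$, independently of the frame, so that each of the first three terms contributes at most $\eta/5$ to $\Theta(z)$. For the first two this is possible by (R2). For the third, use $\sum_i\|hzy_ih\|_r^r\lesssim aR^{p-r}$, which follows from \eqref{type}, together with \eqref{average} and (R1).

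Since $f\le z$, Lemma \ref{rankone} applies to each of the last two terms. By \eqref{average}, it yields partitions for which the average in (R1) is $\lesssim(\delta R^{4+p})^{1/4}$. Take $\delta$ small.
\end{proof}

\subsection{Estimates for algebras of infinite multiplicity}

\begin{prop}\label{multiplicity}
Let $\cM=\bigoplus_{j,n}B_{j,n}$, where $B_{j,n}=(\bM_{d_j},s_j\Tr)$ for all $n\in\mathbb N$. Suppose that $\langle T\Gamma_{B_{j,n}},V\Gamma_{B_{j,n}}\rangle\to d_js_j$ as $n\to\infty$, for each $j$. Then there is $C$ such that $b_\cN(d_j/C)\le Cs_j$ for all $j$.
\end{prop}
\begin{proof}
{\bf Step 1: making the images disjoint.} Run through a list in which every $j$ occurs infinitely often. At stage $l$, let $f$ be the sum of the finitely many projections of finite trace chosen so far. By Lemma \ref{sequence}, there is a new index $n$ with
$$|\langle f^\perp(T\Gamma_{B_{j,n}})f^\perp,V\Gamma_{B_{j,n}}\rangle-d_js_j|<1/l .$$
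Since $L_{p_0,q_0}$ has order continuous norm, we may replace $f^\perp$ here by a projection $g_{j,n}\le f^\perp$ of finite trace. Discard the unused blocks and renumber. On $B_{j,n}$ replace $T$ and $V$ by $g_{j,n}T(\cdot)g_{j,n}$ and $g_{j,n}V(\cdot)g_{j,n}$. By \eqref{diag} the new maps are bounded. They satisfy the hypothesis, and send distinct blocks into orthogonal corners.

{\bf Step 2: the frames $(B_{j,n})_n$ form a rigid class.} Consider all functions $\pi=\lim_\cU\pi_{e_n}$, where $j$ is arbitrary and $e_n\in B_{j,n}$ are projections of constant trace. Take $m$ such functions $\pi_l$, with corresponding traces $t_l$, and let $s=\max_lt_l$. Fix $R$ and $\varepsilon$.

For each $l$, add together $\lceil s/t_l\rceil$ projections of the $l$-th sequence whose profiles exceed $\pi_l-\varepsilon$ on $W_R$, using distinct blocks throughout. The sum $E_l$ has trace in $[s,2s]$. By Step 1 and \eqref{disjoint}, $\pi_{E_l}\ge\pi_l-\varepsilon$ on $W_R$. Lemma \ref{profile}(a), with $\varepsilon\to0$ and then $R\to\infty$, gives $[\max_l\pi_l]\lesssim m^{1/p_0}$.

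So the family of all these limits is tight. Each sequence $(\pi_{e_n})$ is itself tight by Lemma \ref{sequence}, whence $\lim_\cU[\pi_{e_n}]_R=[\pi]_R$. Now Lemma \ref{profile}(c) for minimal projections, with \eqref{additive}, gives (R1). Applied to the units it gives (R2), since in that case $\nu(a;P_nG_n)\lesssim\delta^{1/r'-1/p}$ by \eqref{holder}.

{\bf Step 3.} For the $j$-th frame, $\Theta(\one)=1$. In $\cN$ write
$$\one=(\one-z_{d_j/C})+z_{d_j/C}(\one-z^{Cs_j})+z_{d_j/C}z^{Cs_j}.$$
For large $C$ independent of $j$, the first term contributes at most $1/3$ by Lemma \ref{size}. If $y$ lies in the second summand, then $\mu(y)$ is constant on $(0,Cs_j)$, so $\|y\|_r\lesssim(Cs_j)^{1/r-1/p}\|y\|_X$. For this summand the average in (R1) is thus $\lesssim C^{1/r-1/p}$, and for large $C$ it too contributes at most $1/3$. The third term therefore has nonzero $\Theta$. By Lemma \ref{sequence} its trace is infinite.
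\end{proof}

\subsection{Estimates for atomless algebras}
Let $\cM=\cM_0\ot L_\infty(0,1)$. Let $A_n\cong\bM_{d_n}$, $d_n=o(2^n)$, be subalgebras of $\cM_0$ with a common unit $e$ of trace $a<\infty$. Put $B_n=A_n\otimes\mathcal D_n$, where $\mathcal D_n$ is generated by the dyadic intervals of one length. We choose this length so that $2^{-n}\le s_n<2^{1-n}$ for large $n$; it tends to zero. We call such frames \emph{dyadic}.

Our aim is to show that the dyadic frames form a rigid class. The first lemma concerns a single frame and has no uniformity.

\begin{lem}\label{fixed}
For a dyadic frame and $\eta>0$ there is $\delta>0$ with the following property. If $P_n,P_n'$ are admissible and $\lim_\cU\nu(a;P_nG_n)\nu(a;P_n'G_n')\le\delta$, then $\lim_\cU|\langle P_nG_n,P_n'G_n'\rangle|\le\eta a$.
\end{lem}
\begin{proof}
Divide $(0,1)$ into $m$ equal dyadic intervals $J_l$. For large $n$, let $\pi_{n,l}$ be the profile of $e\otimes\chi_{J_l}\in B_n$, and set $\varepsilon_l=\lim_{R\to\infty}\lim_\cU[\pi_{n,l}]_R$. We can choose successively indices $n_l$ and disjoint sets $S_l$, relatively compact in $(0,\infty)$, with $[\pi_{n_l,l}\chi_{S_l}]\ge\varepsilon_l/2$. Lemma \ref{profile}(a) gives $\sum_l\varepsilon_l^{q_0}\lesssim m^{q_0/p_0}$.

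Thus the mean of the $\varepsilon_l$ is $\lesssim m^{1/p_0-1/q_0}$. The same bound holds for the mean of $\lim_\cU[\pi_{n,l}]_R$ if $R$ is large. The pairing is the sum of the contributions of the $m$ intervals, which are independent. Lemma \ref{profile}(c) therefore yields
$$a^{-1}\lim_\cU|\langle P_nG_n,P_n'G_n'\rangle|\lesssim m^{1/p_0-1/q_0}+R^3m^2\delta .$$
Choose $m$, then $R$, then $\delta$.
\end{proof}

\begin{lem}\label{key}
For $\eta,A>0$ there are constants $C_\eta$ and $\delta=\delta(\eta,A)>0$, independent of the dyadic frame, with the following property. Let $P_n$ be admissible, and let $P_nG_n$ be a $(\lambda,\beta)$-piece for $\cU$-almost all $n$, where $\lambda^p\beta\le Aa$. Then, for any partitions,
$$|\Theta(P)|\le\eta+C_\eta\lim_\cU\Av_i\nu(s_n;w_i),\qquad w_i=(P_ny_i)\chi_{(\delta\lambda,\infty)}(|P_ny_i|).$$
The constant $C_\eta$ does not depend on $A$.
\end{lem}
\begin{proof}
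{\bf Step 1: the small parts.} Put $v_i=P_ny_i-w_i$. By \eqref{range}, $L_{p',\bar q}(0,1)\not\subset L_2(0,1)$. So for any $\varepsilon>0$ there is a real symmetric simple random variable $\xi$ with $\|\xi\|_2=1$ and $\|\xi\|_{p',\bar q}\le\varepsilon$. Choose $\delta$ with $\delta^{r-2}\|\xi\|_r^r\le1$. Let $\xi_i$ be independent copies of $\xi$, independent of the Gaussian variables.

The sum $\sum\xi_iv_i$ is again a $(\lambda,\beta)$-piece, and $\sum\|\xi_iv_i\|_r^r\le2\lambda^r\beta$ by \eqref{piece}. By \eqref{rosenthal} its $L_r$-norm is $\lesssim\lambda\beta^{1/r}$. For fixed values of the $\xi_i$ we apply \eqref{holder} and Lemma \ref{gauss}(a), and obtain
$$\Big|\sum_i\langle v_i,y_i'\rangle\Big|=\Big|\E_\xi\Big\langle\sum_i\xi_iv_i,\sum_i\xi_iy_i'\Big\rangle\Big|\lesssim\lambda\beta^{1/p}\Big(\E_\xi\Big\|\sum_i\xi_ie_i\Big\|_{p',\bar q}^2\Big)^{1/2}.$$
By the law of large numbers, the last factor tends to $a^{1/p'}\|\xi\|_{p',\bar q}$. So the $v_i$ contribute $\lesssim A^{1/p}\varepsilon$ to $\Theta(P)$. Choose $\varepsilon$ to make this at most $\eta/2$.

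{\bf Step 2: uniform tightness.} To a dyadic frame with partitions associate the function
$$\Lambda(u)=\lim_\cU\big(\Av_i\pi_{e_i}(u)^{q_0}\big)^{1/q_0}.$$
Take $m$ such functions $\Lambda_l$. From the $n$-th partition of each of the $m$ frames pick one projection $e^{(l)}$, uniformly and independently. With probability tending to $1$, these lie over disjoint intervals. Their traces lie in $[2^{-n},2^{1-n}]$. By Lemma \ref{profile}(a), the mean of $[\max_l\pi_{e^{(l)}}]^{q_0}$ is $\lesssim m^{q_0/p_0}+o(1)$. A maximum of means is at most the mean of the maximum, so $[\max_l\Lambda_l]\lesssim m^{1/p_0}$. Hence the family of all functions $\Lambda$ is tight.

{\bf Step 3: the large parts.} By \eqref{pairing},
$$a^{-1}\sum_i|\langle w_i,y_i'\rangle|\lesssim\int_0^\infty\Av_i\big(\nu(s_nu;w_i)\nu(s_nu;y_i')\big)\,du .$$
By \eqref{type}, \eqref{khinchine} and \eqref{piece},
$$\sum_i\|w_i\|_r^r\lesssim\lambda^r\beta,\qquad\sum_i\|w_i\|_{r'}^{r'}\le2(\delta\lambda)^{r'-2}\lambda^2\beta .$$
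Also $\nu(s_nu;y_i')\lesssim u^{-1/p'}$. By \eqref{average}, the integrands are dominated by a multiple, independent of $n$, of the integrable function $\min\{u^{-1/r},u^{-1/r'}\}u^{-1/p'}$. So the integral off $W_{R'}$ tends to zero as $R'\to\infty$, uniformly in $n$.

Since $\nu(\cdot\,;w_i)\le\nu(\cdot\,;y_i)$, H\"older's inequality bounds the limit of the integral over $W_{R'}\setminus W_R$ by a constant times $[\Lambda]_R$. Treating $W_R$ as in Lemma \ref{profile}(c), we get
$$\lim_\cU a^{-1}\sum_i|\langle w_i,y_i'\rangle|\lesssim[\Lambda]_R+R^3\lim_\cU\Av_i\nu(s_n;w_i).$$
By Step 2 we can choose $R$, independently of the frame and of $A$, so that the first term contributes at most $\eta/2$.
\end{proof}

\begin{prop}\label{rigid}
The class of dyadic frames is rigid.
\end{prop}
\begin{proof}
{\bf Condition (R1).} Apply \eqref{five} to $H=P_nG_n$. By Lemmas \ref{decomp} and \ref{fixed}, for some $R$ depending on the frame, each of the first three terms contributes at most $\eta$. Apply Lemma \ref{key} to the last two, with $A\approx R^{2p}$. The corresponding $w_i$ satisfy $\nu(\cdot\,;w_i)\le\nu(\cdot\,;P_ny_i)$. Hence
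$$|\Theta(P)|\le5\eta+2C_\eta\lim_\cU\Av_i\nu(s_n;P_ny_i).$$
This proves (R1), because $C_\eta$ depends neither on $A$ nor on the frame. By \eqref{average} with $v=2$, it follows that, uniformly over dyadic frames,
\begin{equation}\label{L2}
\Theta(P)\to0\quad\text{as}\quad a^{-1}\lim_\cU\|P_nG_n\|_2^2\to0 .
\end{equation}

{\bf Condition (R2) for $p>2$.} By \eqref{holder}, $\|P_nG_n\|_2^2\lesssim\delta^{1-2/p}a$. Apply \eqref{L2}.

{\bf Condition (R2) for $p=2$.} By Lemmas \ref{decomp} and \ref{fixed}, at the cost of an error $\eta$ we may replace $P_nG_n$ by $H=g(P_nG_n)g$. Here $D(H)\le4^{k_0}$, with $k_0$ independent of $n$. We suppress $n$ from the notation. Note that $\|H\|_X\lesssim a^{1/2}$ and that $\mu(t;H)=0$ for $t>\delta a$.

Starting from $g_{k_0}=\one$, define for integers $k\le k_0$
$$D_k=D(g_kHg_k),\qquad f_k=\chi_{(4^{k-1},\infty)}(D_k),\qquad g_{k-1}=g_k-f_k,\qquad t_k=\sigma(f_k).$$
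Since $D_{k-1}\le g_{k-1}D_kg_{k-1}$, we have $D_k\le4^k$ for all $k$. The elements
$$H_k=g_kHg_k-g_{k-1}Hg_{k-1}=f_kHg_k+g_{k-1}Hf_k$$
are orthogonal in $L_2$ and have sum $H$. Each is a sum of two $(2^k,t_k)$-pieces, so $\|H_k\|_v\lesssim2^kt_k^{1/v}$ for $v=r',2,r$. If $t_k>0$, H\"older's inequality gives
$$4^{k-1}t_k\le\sigma(f_kD_k)\le2\|H_k\|_2^2=2\langle H,H_k\rangle\lesssim2^kt_k\,\nu(t_k;H).$$
Thus $2^k\lesssim\nu(t_k;H)$. Group the indices $k$ by the dyadic interval containing $t_k$, and sum a geometric series in each group. By \eqref{nu},
\begin{equation}\label{levels}
\sum_k(2^kt_k^{1/2})^q\lesssim\|H\|_X^q\lesssim a^{q/2}.
\end{equation}

For $\theta>0$ let $\cK=\{k:2^kt_k^{1/2}\ge\theta a^{1/2}\}$. By \eqref{levels},
$$|\cK|\lesssim\theta^{-q},\qquad\Big\|H-\sum_{k\in\cK}H_k\Big\|_2^2\lesssim\theta^{2-q}a .$$
The maps $x\mapsto\sum_{k\in\cK}f_kxg_k$ and $x\mapsto\sum_{k\in\cK}g_{k-1}xf_k$ are triangular truncations followed by multiplication by a projection. Their norms on $L_r$ and $L_{r'}$ are bounded in terms of $r$ alone \cite{DDPS}. As $q<2$, \eqref{L2} lets us fix $\theta$, independently of the frame, so that $H-\sum_{k\in\cK}H_k$ contributes at most $\eta$.

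For $k\in\cK$, \eqref{holder} gives
$$\theta a^{1/2}\lesssim t_k^{1/2}\nu(t_k;H)\le t_k^{1/2-1/r'}\|H\|_{r'}\lesssim(\delta a/t_k)^{1/r'-1/2}a^{1/2}.$$
Hence $t_k\le C(\theta)\delta a$, and $2^k\ge c(\theta)\delta^{-1/2}$. In particular $\cK$ lies in a finite set independent of $n$, and so is the same for $\cU$-almost all $n$.

By \eqref{levels}, Lemma \ref{key} applies to both halves of $H_k$, with $\lambda=2^k$, $A\approx1$ and error $\eta\theta^q$. Let $\delta_1$ be the threshold it provides. The nonzero singular values of $w_i$ exceed $\delta_12^k$, and $\|w_i\|_2^2\lesssim s_n$. Therefore
$$\nu(s_n;w_i)\le s_n^{-1/r'}\|w_i\|_{r'}\lesssim(\delta_12^k)^{1-2/r'}.$$
This tends to zero with $\delta$, uniformly in the frame. For small $\delta$, the $H_k$ with $k\in\cK$ thus contribute $\lesssim\eta$ in total.
\end{proof}

\begin{lem}\label{avoid}
For a dyadic frame, $\Theta(z)=0$ if $z\cN$ is atomic. If $d_n\to\infty$, then $\Theta(z)=0$ whenever $z\cN$ is of type I.
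\end{lem}
\begin{proof}
Choose projections $f_l\uparrow z$ of finite trace, with $f_l\cN f_l$ finite-dimensional in the first case and of bounded degree in the second. By Lemmas \ref{gauss}(b), \ref{local}(b) and \ref{fixed}, the contribution of $(z-f_l)G_n(z-f_l)$ tends to zero as $l\to\infty$. It remains to show that $fG_n$ and $(z-f)G_nf$ contribute nothing, for fixed $f=f_l$. We treat $fG_n$; the other term is symmetric.

In the first case $\|fy\|_r\le C_f\|y\|_X$ on $X(\cN)$. Hence $\nu(s_n;fy_i)\lesssim C_fs_n^{1/p-1/r}\to0$, and (R1) applies.

In the second case let $h_n=\chi_{(R^2,\infty)}(\E fG_nG_n^*f)$. As in Lemma \ref{decomp}, $\sigma(h_n)\lesssim aR^{-p}$. By (R2), the contribution of $h_nG_n$ tends to zero as $R\to\infty$. For fixed $R$, that of $(f-h_n)G_n$ is zero by Lemma \ref{rankone}, \eqref{average} and (R1).
\end{proof}

\section{Proof of Theorem \ref{main}}

We return to the exponents of Theorem \ref{main}, and write $X=L_{p,q}$.

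\subsection{The three smallest spaces}
Let $\ell_{p,q}^n=X(\mathbb C^n)$ and $C_{p,q}^n=X(\bM_n)$, with the standard traces. Put
$$Z_0=\ell_q,\qquad Z_1=\Big(\bigoplus_n\ell_{p,q}^n\Big)_q,\qquad Z_2=\Big(\bigoplus_nC_{p,q}^n\Big)_q.$$
Clearly $Z_0\cemb Z_1\cemb Z_2$ and $\ell_q(Z_k)\cemb Z_k$. By Pe{\l}czy\'nski's decomposition method \cite[Theorem 2.2.3]{AK}, $Z_k\approx\ell_q(Z_k)$, and $Z_k\oplus Y\approx Z_k$ whenever $Y\cemb Z_k$.

\begin{lem}\label{small}
If $\cM$ is infinite-dimensional, then $Z_{\kappa(\cM)}\cemb X(\cM)$. If $\cM_e$ is an atomic summand of $\cM$ in which $\tau(z^s)<\infty$ for all $s$, then $X(\cM_e)\cemb Z_{\kappa(\cM)}$.
\end{lem}
\begin{proof}
Call finite-dimensional algebras $B_n$, indexed by an interval of $\mathbb Z$, \emph{separated} if every nonzero projection of $B_{n+1}$ has trace at least $2\tau(\one_{B_n})$. The nonzero traces of projections $e_n\in B_n$ then form a lacunary sequence, so $(\sum\tau(e_n))^{q/p}\approx\sum\tau(e_n)^{q/p}$. By \eqref{distr}, $X(\bigoplus B_n)=(\bigoplus X(B_n))_q$ with equivalent norms.

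If $\kappa(\cM)=0$, then $\cM$ splits into finitely many separated families of matrix algebras of bounded size. So $X(\cM)\approx\ell_q$, and both assertions hold.

If $\kappa(\cM)=1$, we can select orthogonal copies of $\mathbb C^n$, $n\ge1$, which are separated in increasing or in decreasing order, each having atoms of equal trace up to a factor $2$. This is clear if $\cM$ has an atomless part, or if the numbers of atoms in dyadic ranges of traces are unbounded near $0$ or near $\infty$. Otherwise one range contains infinitely many orthogonal atoms, and we add them in long groups.

If $\kappa(\cM)=2$, then $\cM$ contains orthogonal matrix algebras of sizes tending to infinity, whose minimal projections have finite traces $w_i$. If $\inf w_i=0$, suitable corners form a separated family of copies of $\bM_n$. Otherwise use subalgebras $\bM_n\otimes\one_m$ with $m$ large. This proves the first assertion.

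The factor summands of $\cM_e$ are finite-dimensional. Those under $z^1$ have summable traces. Among the others, only finitely many lie under any given $z^s$. Cut each of these two lists into sufficiently long consecutive finite groups, and take alternate groups. This splits $\cM_e$ into at most four separated families. A finite-dimensional $B$ embeds, with $C=2$, into some $(\bM_n,w\Tr)$. If its degree is at most $d$, it embeds likewise into some $\bM_d\otimes\mathbb C^n$ with equal weights. So $X(B)$ is uniformly complemented in $C_{p,q}^n$, respectively in $(\ell_{p,q}^n)^{d^2}$. The second assertion follows.
\end{proof}

\subsection{Sufficiency}
We use the following elementary fact. An algebra with $z_d=\one$, $d\in\mathbb N$, contains $d$ orthogonal equivalent projections whose sum carries at least half of the total trace.

\begin{lem}\label{blocks}
If $s_j>b_\cN(d_j)$ for all $j$, then $\bigoplus_j(\bM_{d_j},s_j\Tr)$ embeds in $\cN$. If $a_\cN(d_j)=\infty$ and $t_j<\infty$ for all $j$, then $\bigoplus_j\bM_{d_j}\otimes L_\infty(0,t_j)$ embeds in $\cN$.
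\end{lem}
\begin{proof}
The condition $\sigma(z_dz^s)=\infty$ passes from $\cN$ to $f^\perp\cN f^\perp$ if $\sigma(f)<\infty$. Indeed, the degree can drop below $d$ only in finite type I fibres where the normalized trace of $f$ is at least $1/d$, and these have total trace at most $d\sigma(f)$. Under this condition there are $d$ orthogonal equivalent projections of infinite trace below $z^s$. We can cut them down to a common trace in $[s,2s]$ if $s>0$, and to any prescribed trace if $s=0$. Now embed the summands one at a time.
\end{proof}

Write $\cM=\cM'\oplus\cM_r\oplus\cM_e$ as follows. The algebra $\cM_r\oplus\cM_e$ is the sum of all finite-dimensional factor summands $(\bM_{d_i},w_i\Tr)$, and $\cM_r$ collects those with $w_i\ge b_\cM(d_i)/2$.

\begin{lem}\label{normal}
If $\cM$ is infinite-dimensional and hyperfinite, then
$$X(\cM)\approx X(\cM')\oplus X(\cM_r\ot\ell_\infty)\oplus Z_{\kappa(\cM)}\approx X(\cM)^2 .$$
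\end{lem}
\begin{proof}
We first check that $\tau(z^s)<\infty$ in $\cM_e$. If $\cM_e\ne0$, then $\beta=\sup_db_\cM(d)>0$. A summand of $\cM_e$ with $w_i\le s$ has $w_i\le s':=\min\{s,\beta/2\}$. Choose $d$ with $b_\cM(d)>s'$. The summands in question of size at least $d$ have finite total trace. So do those of each size $k<d$, because they satisfy $w_i\le\min\{s,b_\cM(k)/2\}$.

By Lemmas \ref{small} and \ref{blocks}, both $Z_{\kappa(\cM)}$ and $X(\cM_r\ot\ell_\infty)$ are complemented in $X(\cM)$. They are isomorphic to their squares, so adding them does not change $X(\cM)$. They absorb $X(\cM_e)$ and $X(\cM_r)$ respectively. This gives the first isomorphism.

It remains to show that $X(\cM')$ is isomorphic to its square. The finite type I part of $\cM'$ has atomless centre, and is isomorphic to its double with proportional traces. The II$_1$ part and the properly infinite part are each isomorphic to their matrix amplifications, with proportional traces. The corresponding spaces thus satisfy $Y\approx Y^4\approx Y^9$, whence $Y\approx Y^{17}\approx Y^2$.
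\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}{\rm(a)}]
Let $\cM\preceq\cN$. By Lemma \ref{small}, $Z_{\kappa(\cM)}\cemb X(\cN)$. By Lemma \ref{normal}, it is enough to split $\cM'\oplus(\cM_r\ot\ell_\infty)$ into finitely many summands, each embedding in $\cN_1=\bM_k\otimes\cN$. Take $k\ge C$. Then \eqref{order} gives $a_\cM\le a_{\cN_1}$ and $b_{\cN_1}\le Cb_\cM$.

The algebra $\cM_r\ot\ell_\infty$ embeds by Lemma \ref{blocks}, applied with weights $3Cw_i$.

The II$_1$ part of $\cM$ embeds in $\cR$ if its trace is finite, and in $\cR\ot\ell_\infty$ in any case. These two algebras embed in $\cN$ when $c_\cN>0$ and when $c_\cN=\infty$, respectively.

According as $\iota(\cM)=1,2,3,4$, the properly infinite part of $\cM$ embeds in, and contains an embedded copy of,
\begin{equation}\label{models}
\begin{gathered}
B(\ell_2),\qquad\bigoplus_j(B(\ell_2),j^{-1}\Tr),\\
B(\ell_2)\ot L_\infty(0,1),\qquad B(\ell_2)\ot\cR\ot L_\infty(0,1).
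\end{gathered}
\end{equation}
In the atomic cases, represent each factor with a suitable finite multiplicity. Each algebra in \eqref{models} embeds in the next. So this part of $\cM$ embeds in $\cN$.

Finally, consider the finite atomless type I part. Let $d_0$ be the least positive integer with $a_{\cN_1}(d_0)<\infty$, or $\infty$ if there is none. The summands of degree less than $d_0$ embed by Lemma \ref{blocks}. The remainder has finite trace. If $c_\cN>0$, it embeds through $\cR$.

If $c_\cN=0$, write the remainder and $z_{d_0}z^0\cN_1$ as direct integrals of matrix algebras with normalized traces, over intervals starting at $0$. Arrange that the sizes $d(t)$ and $d'(t)$ are nonincreasing. Since $a_\cM\le a_{\cN_1}$, the first interval is contained in the second, and $d(t)\le d'(t)$ on it. Embed $\bM_{d(t)}$ in $\bM_{d'(t)}$ with multiplicity $\lfloor d'(t)/d(t)\rfloor$. This changes the trace by a factor of at most $2$.
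\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of necessity in Theorem \ref{main}{\rm(a)}]
Let $X(\cM)\cemb X(\cN)$, and let $\cM_1$ be any algebra with $X(\cM_1)\cemb X(\cM)$. There are operators $T:X(\cM_1)\to X(\cN)$ and $S:X(\cN)\to X(\cM_1)$ with $ST={\rm id}$. The adjoint $V=S^*$ acts between the $L_{p',q'}$-spaces, and
$$\langle Tx,Vy\rangle=\langle x,y\rangle .$$
Interchanging $(T,p,q)$ and $(V,p',q')$ if necessary, we arrive at \eqref{range}. Thus Section \ref{aux} applies to $\cM_1$, and $\Theta(\one)=1$ for every frame. By monotonicity it suffices to verify \eqref{order} for integers $d$.

{\bf The function $b$.} Enumerate the pairs $(d_j,s_j)$ with $s_j$ rational and $s_j>b_\cM(d_j)$. By Lemma \ref{blocks} we may take $\cM_1=\bigoplus_j(\bM_{d_j},s_j\Tr)\ot\ell_\infty$. Proposition \ref{multiplicity} gives $b_\cN(d/C)\le Cb_\cM(d)$.

{\bf The function $a$.} Let $\cM_0=z^0\cM$, which we may assume to be nonzero. Then $\cM_1=\cM_0\ot L_\infty(0,1)\preceq\cM$, so this choice of $\cM_1$ is allowed by the sufficiency part. If $0<a<a_\cM(d)/2$, then $\cM_0$ contains a copy of $\bM_d$ with unit of trace $a$. This defines a dyadic frame with $d_n=d$.

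By Proposition \ref{rigid} and Lemma \ref{size}, there is $\delta>0$, independent of $d$ and $a$, with $|\Theta(\one-z_{\delta d})|\le1/3$. By Lemma \ref{avoid}, $\Theta(z_{\delta d}(\one-z^0))=0$. Hence $|\Theta(z_{\delta d}z^0)|\ge2/3$. By (R2), $a_\cN(\delta d)\ge\delta'a$, with $\delta'>0$ independent of $d$ and $a$.

{\bf The number $c$.} Keep the same $\cM_1$. If $0<a<c_\cM$, a type II corner of $\cM_0$ of trace $a$ gives a dyadic frame with $d_n=n$. By Lemma \ref{avoid}, $\Theta(z_{\rm II})=1$. So $c_\cN\ge\delta'a$ by (R2).

{\bf The integer $\iota$.} Let $\iota(\cM)\ge1$, and take for $\cM_1$ the corresponding algebra in \eqref{models}. Let $z\cN$ be the finite part of $\cN$. Lemma \ref{array} shows at once that $z\ne\one$, which settles the case $\iota(\cM)=1$.

Let $\iota(\cM)=2$. Apply Lemma \ref{array} to each summand of $\cM_1$, and let $u$ be the direct sum of the resulting partial isometries $\sum_ie_{ij_i}$. The maps $x\mapsto z^\perp T(xu)$ and $x\mapsto z^\perp V(xu)$ on the diagonal subalgebra satisfy the hypothesis of Proposition \ref{multiplicity}, with $d_j=1$, $s_j=1/j$ and target $z^\perp\cN$. Hence $b_{z^\perp\cN}(1)=0$, and so $\iota(\cN)\ge2$.

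Let $\iota(\cM)\ge3$, and suppose that $\iota(\cN)<\iota(\cM)$. Take a dyadic frame $(B_n)$ of mass $1$, in $L_\infty(0,1)$ if $\iota(\cM)=3$, and in $\cR\ot L_\infty(0,1)$ with $d_n=n$ if $\iota(\cM)=4$. Apply Lemma \ref{avoid} to $T(e_{ij}\otimes\cdot)$ and $V(e_{ij}\otimes\cdot)$. For each $i,j$ it gives an $n$ such that $x_{ij}=e_{ij}\otimes\Gamma_{B_n}$ satisfies $|\langle z^\perp Tx_{ij},Vx_{ij}\rangle|<1/2$. Then $|\langle zTx_{ij},Vx_{ij}\rangle|>1/2$ for all $i,j$, contradicting Lemma \ref{array}.

{\bf The integer $\kappa$.} Here we use the original exponents. If $\kappa(\cN)\le1$, then $X(\cN)$ is isomorphic to a finite sum of commutative Lorentz spaces, hence to a Banach lattice. If $Z_2$ were complemented in it, the ideal $C_{p,q}$ would have local unconditional structure. By Lewis's theorem \cite{Le}, the Hilbert--Schmidt class is the only symmetric ideal with this property. (The same theorem is used in \cite{HSSZ}.) So $\kappa(\cM)\le1$ by Lemma \ref{small}.

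If $\kappa(\cN)=0$, then $X(\cN)\approx\ell_q$. If $Z_1\cemb\ell_q$, then the dual space $\ell_{p,q}$ is complemented in an ultrapower of $\ell_q$, which is an $L_q$-space. A symmetric basis of a complemented subspace of an $L_q$-space is equivalent to the basis of $\ell_q$ or of $\ell_2$ \cite{KP,LP}. This is impossible for $p\ne q$, so $\kappa(\cM)=0$.
\end{proof}

Part (b) follows from (a), Lemma \ref{normal} and Pe{\l}czy\'nski's decomposition method. The proof of Theorem \ref{main} is complete.

\section{Applications: the dependence on the trace}\label{applications}

We first return to the case left open in \cite{HSSZ}. Let $a=(a(n))_{n\ge1}$ be a positive nonincreasing sequence with $a(1)=1$ and $a(n)\to0$. Denote by $Y_a$ the $L_{p,q}$-space of $\bigoplus_n\bM_n\otimes L_\infty(0,1)$, where the $n$-th summand carries the multiple of its standard trace with total mass $a(n)-a(n+1)$. Summands of mass zero are omitted.

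\begin{cor}\label{continuum}
Let $1<p<\infty$, $1\le q<\infty$, $p\ne q$. Then $Y_a\cemb Y_{a'}$ if and only if there is $k\in\mathbb N$ with $a(kn)\le ka'(n)$ for all $n$. In particular, the faithful normal tracial states of $\bigoplus_n\bM_n\otimes L_\infty(0,1)$ give continuum many pairwise non-isomorphic $L_{p,q}$-spaces.
\end{cor}
\begin{proof}
For these algebras $a_\cM(n)=a(n)$, $b_\cM\equiv\infty$, $c_\cM=0$, $\iota=0$ and $\kappa=2$. Apply Theorem \ref{main}. For the last assertion take $a(n)=n^{-\gamma}$, $\gamma>0$.
\end{proof}

The same happens for atomic algebras. On $\bigoplus_n\bM_n\ot\ell_\infty$, give the minimal projections of the $n$-th summand the trace $n^\gamma$. Then $b_\cM(n)=n^\gamma$, so different $\gamma>0$ give non-isomorphic spaces.

\begin{cor}
Let $1<p<\infty$, $1\le q<\infty$, $p\ne q$, and let $(\cM,\tau)$ be an infinite-dimensional hyperfinite noncommutative probability space. Then $L_{p,q}(\cM,\tau)$ is isomorphic to a space at exactly one vertex of the following diagram. A space at one vertex is complemented in a space at another if and only if a directed path leads from the first vertex to the second. Within the family $\{Y_a\}$ the order is given by Corollary \ref{continuum}.
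\end{cor}

\begin{center}
\begin{tikzpicture}[->]
\node (a) at (0,0) {$\ell_q$};
\node (b) at (1.2,0) {$Z_1$};
\node (c) at (3,0.8) {$Z_2$};
\node (d) at (3,-0.8) {$L_{p,q}(0,1)$};
\node (e) at (5.6,0) {$L_{p,q}(0,1)\oplus Z_2$};
\node (f) at (8,0) {$\{Y_a\}$};
\node (g) at (9.9,0) {$L_{p,q}(\cR)$};
\draw (a)--(b); \draw (b)--(c); \draw (b)--(d);
\draw (c)--(e); \draw (d)--(e); \draw (e)--(f); \draw (f)--(g);
\end{tikzpicture}
\end{center}

\begin{proof}
Since the trace is finite, $b_\cM\equiv\infty$ and $\iota(\cM)=0$. If $c_\cM>0$, then $c_\cM\le a_\cM\le1$ and $\kappa(\cM)=2$, which gives $L_{p,q}(\cR)$. Otherwise $a_\cM(d)\to0$. If $a_\cM$ never vanishes, we obtain some $Y_a$. If it vanishes eventually but not identically, we obtain $L_{p,q}(0,1)$ or $L_{p,q}(0,1)\oplus Z_2$, according as $\kappa(\cM)=1$ or $2$. If $a_\cM\equiv0$, we obtain $Z_{\kappa(\cM)}$. The order is read off from Theorem \ref{main}(a).
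\end{proof}

Complementation cannot be dropped from Theorem \ref{main}(a). For $1\le q<p<2$, Sch\"utt's embedding of $L_{p,q}(0,1)$ into $L_q(0,1)$ \cite{Sch} shows that $Z_1$ is isomorphic to a subspace of $Z_0$.

\end{document}
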